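\documentclass[envcountsame,envcountsect]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ord}{\mathsf{ord}}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fal}{\mathsf{ff}}
\newcommand{\cond}{\mathsf{if}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\eqs}{\approx_{\mathsf{s}}}
\newcommand{\st}{\mathit{st}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\Aa}{\mathcal{A}}

\begin{document}
\title{Observational Equivalence in the\\ Safe Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
  We prove a pumping lemma for the safe $\lambda$-calculus: over a finite
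  domain, every functional defined by a safe term is defined by a safe term
  whose depth is bounded in terms of its type. It follows that observational
  equivalence in safe finitary PCF is decidable at all types, in contrast to
  Loader's theorem for the unrestricted language. We also show that unsafe
  contexts separate safe terms which no safe context separates, and that
  observational equivalence in safe finitary Idealized Algol is undecidable at
  order $4$, whether or not contexts have to be safe. This answers two
  questions of Blum and Ong.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The safety restriction goes back to Damm's work on higher-order grammars
\cite{Damm}. It forbids passing a function as an argument if this function
depends on a parameter of lower order. Knapik et al.\ \cite{KNU} gave the
restriction its name and showed that safe recursion schemes correspond to
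higher-order pushdown automata, and Parys \cite{Parys} proved that such schemes
generate fewer trees than arbitrary ones.

Blum and Ong \cite{BlumOng} carried safety over to the simply typed
$\lambda$-calculus, and Blum \cite{Blum} extended it to PCF and to Idealized
Algol (IA). In these languages the basic notion of equality is observational
equivalence: two terms are equivalent if no program context tells them apart.
This relation is undecidable even if all data types are finite. For PCF this is
a theorem of Loader \cite{LoaderPCF}. For IA without recursion, equivalence is
decidable up to order $3$ by a result of Ong \cite{Ong} and undecidable at order
$4$ by a result of Murawski \cite{Murawski}.

In a safe language there are two natural equivalences. We write $M\approx N$ if
no context separates $M$ and $N$, and $M\eqs N$ if no safe context does. Blum
and Ong ask at the end of \cite{BlumOng} whether adding unsafe contexts is
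conservative, i.e., whether these relations agree on safe terms. They also ask
whether observational equivalence is decidable for safe IA of order $4$. We
answer both questions in the negative. For PCF, on the other hand, we show that
safety removes the undecidability altogether.

The positive result rests on a bound for the depth of normal forms. Let
$\exp_k$ denote the $k$-fold iterate of $i\mapsto 2^i$, and let $\lvert A\rvert$
denote the size of a type $A$.

\begin{theorem}\label{thm:pumping}
  From a type $A$ of finitary PCF one can compute a number $p(A)$ such that
  every closed safe term of type $A$ has the same denotation in the monotone
  model as a closed safe canonical term of depth at most $p(A)$. For types of a
  fixed order $n$, the number $p(A)$ is at most $\exp_{n+1}$ of a polynomial in
  $\lvert A\rvert$.
\end{theorem}

\begin{corollary}\label{cor:decidable}
  Given closed safe terms $M$ and $N$ of finitary PCF, of any type, it is
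  decidable whether $M\eqs N$. The problem is \textsc{Tower}-complete.

  Moreover, it is decidable whether a given element of the full type hierarchy
  over a finite set is defined by a closed safe $\lambda$-term.
\end{corollary}

The second statement is the definability conjecture of Plotkin and Statman,
restricted to safe terms. Without the restriction the conjecture is false
\cite{LoaderDef}. The next two theorems answer the questions of Blum and Ong.

\begin{theorem}\label{thm:conservative}
  Both in finitary PCF and in finitary IA there are closed safe terms $M,N$ of
  order $4$ with $M\eqs N$ and $M\not\approx N$. In finitary PCF there are no
  such terms of order at most $3$.
\end{theorem}

\begin{theorem}\label{thm:algol}
  From a queue machine $\Aa$ one can compute a closed safe term $M_\Aa$ of
  finitary IA, without recursion and of a fixed type of order $4$, such that
  \begin{enumerate}
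  \item if $\Aa$ accepts, then $M_\Aa\not\eqs\lambda f.\Omega$, and
  \item if $\Aa$ does not accept, then $M_\Aa\approx\lambda f.\Omega$.
  \end{enumerate}
  Hence both $\eqs$ and $\approx$ are undecidable on safe terms of order $4$.
\end{theorem}

\subsection{Related Work}

Decidable cases of Loader's problem have been obtained by bounding the order
\cite{Sieber} and by shrinking the ground type to a single value
\cite{LoaderUnary}. It is also known that problems of this kind become
decidable if terms are built from a finite stock of combinators or of
variables; see Joly \cite{Joly} and Salvati and Walukiewicz \cite{SW}. Blum and
Ong \cite{BlumOng} showed that safe terms can be reduced without renaming, and
that the binder of a variable in a safe normal form is determined by the order
of the variable. The short proof of Theorem~\ref{thm:pumping} combines these
observations. To pass from definability to equivalence we adapt Milner's context
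lemma \cite{Milner}. The lower bound in Corollary~\ref{cor:decidable} is due to
Nguy\~{\^e}n \cite{Nguyen}.

Blum \cite{Blum} developed game models of the safe languages, in which a safe
context plays with a restricted use of justification pointers. These models lead
one to expect the IA part of Theorem~\ref{thm:conservative}, because a term with
local state can record how it is called. A PCF term sees only the extension of
its argument, so PCF needs a different proof. Ours uses a variant of Kierstead's
term and relations in the style of Sieber \cite{Sieber}.

For Theorem~\ref{thm:algol} we follow the plan of Murawski's reduction
\cite{Murawski}: each queue entry lives in one activation of a procedure, and
markers enforce the queue discipline. His theorem concerns unrestricted
contexts. A safe context cannot keep a variable for every entry in scope, so we
link the entries to each other. Chains of closures as a store are a classical
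source of undecidability \cite{JM}; see also Kobayashi \cite{Kobayashi}.

As in the language called safe IA in \cite{Blum}, we exempt block-allocated
variables from the safety condition. Blum also considers a stricter language
without this exemption, and Theorem~\ref{thm:algol} says nothing about that
language.

\section{Safe Terms and Safe Contexts}
\label{sec:terms}

Types are built from ground types with $\to$. Ground types have \emph{order}
$0$, and $\ord(A\to A')=\max(\ord(A)+1,\ord(A'))$. The order of a term is the
order of its type. An \emph{operand} of a term is an occurrence of a subterm $Q$
as the right-hand side of an application $P\,Q$.

\begin{definition}\label{def:safe}
  A term is \emph{safe} if no operand $Q$ of it has a free $\lambda$-variable of
  order smaller than $\ord(Q)$.
\end{definition}

For $f:(\Bo\to\Bo)\to\Bo$, the term $\lambda f.f(\lambda x.f(\lambda y.y))$ is
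safe. Kierstead's term $\lambda f.f(\lambda x.f(\lambda y.x))$ is not safe,
because $x$ is free in the operand $\lambda y.x$. Definition~\ref{def:safe} is
slightly more liberal than the original one. Appendix~\ref{app:definitions}
explains why our results hold for both.

\begin{definition}
  \emph{Finitary PCF} has one ground type $\Bo$ and the constants
  $\tru,\fal,\Omega:\Bo$, $\cond:\Bo\to\Bo\to\Bo\to\Bo$ and
  $\Y_A:(A\to A)\to A$. A \emph{program} is a closed term of type $\Bo$.
  Programs are reduced by the rules
  \begin{align*}
    (\lambda x.P)\,Q\,R_1\dots R_l&\longrightarrow P[Q/x]\,R_1\dots R_l,
    &\cond\ \tru\ P\,Q&\longrightarrow P,\\
    \Y\,P\,R_1\dots R_l&\longrightarrow P\,(\Y\,P)\,R_1\dots R_l,
    &\cond\ \fal\ P\,Q&\longrightarrow Q,
  \end{align*}
  and by reducing the first operand of $\cond$. We write $P\Downarrow v$ if $P$
  reduces to $v\in\{\tru,\fal\}$.
\end{definition}

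The \emph{monotone model} interprets $\Bo$ by the flat order
$D_\Bo=\{\bot,\tru,\fal\}$ and $A\to A'$ by the set $D_{A\to A'}$ of monotone
functions from $D_A$ to $D_{A'}$, ordered pointwise. All these sets are finite.
The constant $\Omega$ denotes $\bot$, the constant $\cond$ denotes the
conditional that is strict in its first argument, and $\Y$ denotes the least
fixpoint operator. We write $\sem{P}$ for the denotation of $P$. By Plotkin's
adequacy theorem \cite{Plotkin}, a program $P$ satisfies $P\Downarrow v$ if and
only if $\sem{P}=v$.

\begin{definition}
  \emph{Finitary IA} has the ground types $\Bo$, $\com$ and $\var$. It has the
  constants $\tru$, $\fal$, $\skp$ and $\Y_A$, the constants $\Omega$, $\cond$
  and sequential composition at every ground type, assignment, dereferencing,
  and the variable constructor $\mathsf{mkvar}$. In addition there are blocks
  $\kw{new}\ x\ \kw{in}\ P$ with $P$ of type $\com$ or $\Bo$. Here $x$ is a
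  \emph{block variable}. Block variables have type $\var$ and are distinct from
  $\lambda$-variables. A \emph{program} is a closed term of type $\com$, and we
  write $P\Downarrow\skp$ if the program $P$ terminates.
\end{definition}

The evaluation rules of IA are the usual call-by-name rules. They are listed in
Appendix~\ref{app:evaluation}.

\begin{definition}
  In either language, a \emph{context} for a type $A$ is a program $C$ that may
  contain an additional constant $\Box:A$. For a closed term $M:A$, the program
  $C[M]$ is obtained by replacing $\Box$ with $M$. We say that $C$
  \emph{separates} $M$ and $N$ if, for some $v$, exactly one of
  $C[M]\Downarrow v$ and $C[N]\Downarrow v$ holds. We write $M\approx N$ if no
  context separates $M$ and $N$, and $M\eqs N$ if no safe context separates
  them.
\end{definition}

\section{Proof Structure}
\label{sec:structure}

The results about PCF use two reductions, which are proved in
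Appendix~\ref{app:safe}. The first one replaces contexts by lists of arguments.

\begin{lemma}\label{lem:context}
  Let $M,N:A_1\to\dots\to A_m\to\Bo$ be closed safe PCF terms. Then $M\eqs N$ if
  and only if
  \[
    \sem{M\,P_1\dots P_m}=\sem{N\,P_1\dots P_m}
  \]
  for all closed safe terms $P_1:A_1,\dots,P_m:A_m$. The same holds for
  $\approx$ and arbitrary closed terms $P_i$.
\end{lemma}

The second one replaces the arguments by normal forms. A PCF term is
\emph{canonical} if it has the form
\[
  \lambda x_1\dots x_m.\,h\,N_1\dots N_l\qquad(m,l\geq0),
\]
where $h\,N_1\dots N_l$ has type $\Bo$, the head $h$ is a variable or one of
$\tru,\fal,\Omega,\cond$, and the $N_i$ are canonical. We call
$h\,N_1\dots N_l$ the \emph{body} of this term. The \emph{depth} of the term
is $1$ if $l=0$, and otherwise it is one more than the largest depth of the
$N_i$. The bodies \emph{occurring in} a canonical term are its own body and the
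bodies of all its operands.

\begin{lemma}\label{lem:canonical}
  Every closed PCF term has the same denotation as a closed canonical term. If
  the given term is safe, then the canonical term can be chosen safe.
\end{lemma}

In Section~\ref{sec:profiles} we show that the safe canonical terms of a given
type can all be written with one finite set of variable names. The effect of a
body on the surrounding term is then described by an element of a finite set,
which we call its profile. If a profile repeats along a branch, the part between
the two occurrences can be cut out. This gives Theorem~\ref{thm:pumping} and
Corollary~\ref{cor:decidable}.

In Section~\ref{sec:tests} we construct six tests for a functional of order $3$.
An unsafe term passes all of them, and no safe term does. A term of order $4$
that runs these tests is therefore useless to safe contexts, but not to unsafe
ones. This is the PCF part of Theorem~\ref{thm:conservative}. The IA part is
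proved in Appendix~\ref{app:kierstead}.

In Section~\ref{sec:cells} we turn to Theorem~\ref{thm:algol}. There the context
may build a chain of memory cells, and the term $M_\Aa$ checks that these cells
are used as the queue of $\Aa$. We give a safe context that does so whenever
$\Aa$ accepts. In Appendix~\ref{app:soundness} we prove that no context can
cheat.

\section{Profiles of Terms}
\label{sec:profiles}

Fix a PCF type $A$ of order $n\geq1$ and put $k=\lvert A\rvert$. (For $A=\Bo$,
Theorem~\ref{thm:pumping} holds with $p(A)=1$.) In a closed canonical term of
type $A$, the type of every operand and of every variable is a subexpression of
$A$, and every variable has order less than $n$. This follows by induction from
the root: a term binds variables of its argument types, and the operands of a
head have the argument types of that head.

Let $V$ consist of one name $z_{i,T}$ of type $T$ for each $1\leq i\leq k$ and
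each subexpression $T$ of $A$ of order less than $n$. Then
$\lvert V\rvert\leq k^2$.

\begin{lemma}\label{lem:names}
  Every closed safe canonical term of type $A$ is $\alpha$-equivalent to one
  that uses only names from $V$.
\end{lemma}
\begin{proof}
  In each prefix $\lambda x_1\dots x_m$, rename $x_i$ to $z_{i,T}$, where $T$ is
  the type of $x_i$. Different variables of one prefix receive different names.
  Suppose that an occurrence of a variable $x$ is captured. Then $x$ is free in
  an operand $L$ whose prefix binds a variable with the same new name, and hence
  with the same type as $x$. This gives $\ord(L)>\ord(x)$, which contradicts
  safety.\qed
\end{proof}

In the rest of this section terms are written over $V$, and we do not identify
$\alpha$-equivalent terms. Let $E$ be the set of environments that map each
$z_{i,T}\in V$ to an element of $D_T$.

\begin{definition}
  The \emph{profile} of a body $P$ is the pair consisting of the set of names
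  that are free in $P$ and the function $\sem{P}:E\to D_\Bo$.
\end{definition}

\begin{lemma}\label{lem:replace}
  Let $N$ be a closed safe canonical term over $V$, and let $P$ and $P'$ be
  bodies with the same profile that occur in $N$. Let $N'$ be obtained by putting
  $P'$ in the place of $P$, without any renaming. Then $N'$ is closed, safe and
  canonical, and $\sem{N'}=\sem{N}$.
\end{lemma}
\begin{proof}
  The term $N'$ is canonical because one body is replaced by another. The free
  names of an application or abstraction depend only on the free names of its
  immediate subterms. Likewise, its denotation as a function on $E$ depends only
  on their denotations. Hence every subterm that encloses the place of
  replacement keeps its free names and its denotation. Every other operand of
  $N'$ is a copy of an operand of $N$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pumping}]
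  Put $d_0=3$ and $d_{r+1}=3^{(d_r)^k}$. A subexpression $T$ of $A$ has at most
  $k$ argument types, all of smaller order, so
  $\lvert D_T\rvert\leq d_{\ord(T)}$ by induction. Thus
  $\lvert E\rvert\leq(d_{n-1})^{k^2}$, and the number of profiles is at most
  \[
    p(A):=2^{k^2}\cdot 3^{(d_{n-1})^{k^2}}.
  \]
  For fixed $n$, this is at most $\exp_{n+1}$ of a polynomial in $k$.

  By Lemmas~\ref{lem:canonical} and~\ref{lem:names}, the denotation of a closed
  safe term of type $A$ is the denotation of a closed safe canonical term over
  $V$. Take a smallest such term. If its depth exceeded $p(A)$, then some body
  $P$ would properly contain a body $P'$ with the same profile.
  Lemma~\ref{lem:replace} would then give a smaller term.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:decidable}]
  Let $M$ and $N$ have type $A_1\to\dots\to A_m\to\Bo$. For each $i$ there are,
  up to renaming, finitely many closed safe canonical terms of type $A_i$ and
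  depth at most $p(A_i)$. We list them and compute the set
  $S_i\subseteq D_{A_i}$ of their denotations. By Theorem~\ref{thm:pumping} and
  Lemma~\ref{lem:context}, we have $M\eqs N$ if and only if $\sem{M}$ and
  $\sem{N}$ agree on $S_1\times\dots\times S_m$. All sets in this computation
  are bounded by a tower of exponentials whose height is linear in the size of
  the input, so the problem is in \textsc{Tower}.

  Nguy\~{\^e}n \cite{Nguyen} proved that it is \textsc{Tower}-hard to decide
  whether a closed safe pure term $t:o\to o\to o$ is $\beta$-equal to
  $\lambda xy.x$. Reading $o$ as $\Bo$, this is the case if and only if
  $t\ \tru\ \fal\eqs\tru$.

  For the last statement, drop the constants and let $D$ be the full type
  hierarchy over the given finite set. The proofs of
  Lemmas~\ref{lem:canonical}, \ref{lem:names} and~\ref{lem:replace} apply
  unchanged. The bound $p(A)$ holds with $3$ replaced by the size of the ground
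  set (or by $2$, if that is larger). So again only finitely many terms have to
  be examined.\qed
\end{proof}

\section{A Family of Tests}
\label{sec:tests}

Let $T=(\Bo\to\Bo)\to\Bo$. The type $T\to T\to\Bo$ has order $3$ and contains
the unsafe term
\[
  K=\lambda f\,g.\,f(\lambda x.\,g(\lambda y.x)).
\]
We look for pairs of arguments such that $f$ knows a value that $g$ demands, and
$g$ knows a value that $f$ demands. A safe term could pass the value of $x$ to
$g$ by evaluating $x$ first and then branching. To rule this out, one of the
possible values of $x$ is $\bot$.

For terms $P,Q$ of type $\Bo$, put
\[
  \test(P,\tru,Q)=\cond\ P\ Q\ \Omega
  \qquad\text{and}\qquad
  \test(P,\fal,Q)=\cond\ P\ \Omega\ Q.
\]
So $\test(P,r,Q)$ has the value of $Q$ if $P$ has the value $r$, and it has the
value $\bot$ otherwise. Let $I=\{\bot,\tru,\fal\}\times\{\tru,\fal\}$. For
$(b,r)\in I$ we define the following closed safe terms, where $b=\bot$ stands for
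the term $\Omega$:
\begin{align*}
  f_{b,r}&=\lambda u.\,\test(u\,b,r,r),\\
  g_{b,r}&=
  \begin{cases}
    \lambda v.\,r&\text{if }b=\bot,\\
    \lambda v.\,\test(v\,\Omega,b,r)&\text{otherwise.}
  \end{cases}
\end{align*}
A closed term $F:T\to T\to\Bo$ \emph{passes the tests} if
$\sem{F\,f_{b,r}\,g_{b,r}}=r$ for all $(b,r)\in I$. The term $K$ passes the
tests, because $g_{b,r}(\lambda y.b)$ has the value $r$.

\begin{proposition}\label{prop:tests}
  No closed safe term passes the tests.
\end{proposition}

By Lemma~\ref{lem:canonical} it suffices to consider a safe canonical term
$\lambda f\,g.P_0$. By safety, its operands of order $1$ have no free variable of
type $\Bo$. We may therefore call all variables of type $\Bo$ by the same name
$z$. The bodies are then generated by the grammar
\[
  P::=\tru\mid\fal\mid\Omega\mid z\mid\cond\ P\,P\,P\mid
      f(\lambda z.P)\mid g(\lambda z.P).
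\]
With each body $P$ we associate two functions $P^\bot,P^*:I\to D_\Bo$. Their
value at $(b,r)$ is the value of $P$ when $f$ and $g$ are interpreted by
$f_{b,r}$ and $g_{b,r}$. The variable $z$ is interpreted by $\bot$ for $P^\bot$
and by $b$ for $P^*$.

The value of a call does not depend on the surrounding $z$. At $(b,r)$,
\begin{itemize}
\item $f(\lambda z.P)$ has the value $r$ if $P^*(b,r)=r$, and the value $\bot$
  otherwise;
\item $g(\lambda z.P)$ has the value $r$ if $b=\bot$ or $P^\bot(b,r)=b$, and the
  value $\bot$ otherwise.
\end{itemize}
The first lemma says that $b$ cannot be computed without access to $z$.

\begin{lemma}\label{lem:secret}
  If $P^\bot(\tru,r)$ and $P^\bot(\fal,r)$ both differ from $\bot$, then they are
  equal.
\end{lemma}
\begin{proof}
  We use induction on $P$. The claim is clear for constants and for $z$. A call
  of $f$ or $g$ takes only the values $r$ and $\bot$ at these two points. If a
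  conditional is defined at both points, then so is its guard. By the induction
  hypothesis the guard selects the same branch at both points, and we apply the
  induction hypothesis to this branch.\qed
\end{proof}

\begin{lemma}\label{lem:constant}
  Each of the functions $P^\bot$ and $P^*$ is constant or takes the value
  $\bot$.
\end{lemma}
\begin{proof}
  We use induction on $P$. The claim is clear for constants. For $P=z$, both
  functions take the value $\bot$ at $(\bot,\tru)$. If the function of a
  conditional never takes the value $\bot$, then neither does that of its guard.
  So the guard is constant, and we apply the induction hypothesis to the branch
  that it selects.

  It remains to show that every call takes the value $\bot$ somewhere. If
  $f(\lambda z.P)$ did not, then $P^*(b,r)=r$ for all $(b,r)$. This contradicts
  the induction hypothesis for $P$. If $g(\lambda z.P)$ did not, then
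  $P^\bot(\tru,r)=\tru$ and $P^\bot(\fal,r)=\fal$. This contradicts
  Lemma~\ref{lem:secret}.\qed
\end{proof}

If $\lambda f\,g.P_0$ passed the tests, then $P_0^\bot$ would be the function
$(b,r)\mapsto r$. Lemma~\ref{lem:constant} excludes this, which proves
Proposition~\ref{prop:tests}.

\begin{proof}[of Theorem~\ref{thm:conservative} for PCF]
  List $I$ as $(b_1,r_1),\dots,(b_6,r_6)$. Put $R_6=\tru$ and
  \[
    R_{i-1}=\test(F\,f_{b_i,r_i}\,g_{b_i,r_i},\ r_i,\ R_i)
    \qquad\text{for }1\leq i\leq6.
  \]
  The terms $M=\lambda F.R_0$ and $N=\lambda F.\Omega$ are closed, safe and of
  order $4$. Applied to a closed term, $M$ yields $\tru$ if this term passes the
  tests, and it yields $\bot$ otherwise. Hence $M\eqs N$ by
  Proposition~\ref{prop:tests} and Lemma~\ref{lem:context}. The context
  $\Box\,K$ separates $M$ and $N$.

  Now consider terms of order at most $3$. Their arguments have order at most
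  $2$. A closed canonical term of order at most $2$ has only variables of order
  at most $1$. So all its operands have type $\Bo$, and it is safe. By
  Lemma~\ref{lem:canonical}, the two conditions of Lemma~\ref{lem:context} are
  then equivalent.\qed
\end{proof}

\section{A Chain of Cells}
\label{sec:cells}

A \emph{queue machine} $\Aa$ has a finite alphabet $\Gamma$, a finite set of
states $Q_+\uplus Q_-\uplus\{q_H\}$ and an initial state $q_I$. In a state
$q\in Q_+$ it \emph{writes}: it appends a letter $a_q$ to the queue and enters a
state $\delta(q)$. In a state $q\in Q_-$ it \emph{reads}: it removes the first
letter $a$ of the queue and enters a state $\delta(q,a)$. It is stuck if there is
no letter to read. The machine \emph{accepts} if, started in $q_I$ with the empty
queue, it reaches $q_H$ with the empty queue. Acceptance is undecidable, since a
queue machine can simulate a Turing machine and empty its queue afterwards
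\cite{SS}.

In IA terms we write $\kw{require}\ t$ for $\cond\ t\ \skp\ \Omega$. We use
variables that range over finite sets. Such a variable abbreviates a tuple of
block variables, and its tests and updates abbreviate case distinctions.

The term $M_\Aa$ has a variable $\st$ for the state of $\Aa$ and a Boolean
variable $\sig$. It also allocates \emph{cells}, which are variables ranging
over $\Gamma\uplus\{\last,\old\}$. A cell holds a letter until this letter is
read. The cell that was read most recently is marked $\last$. For a cell $x$ and
a command $c$, let $D(x,c)$ be the command
\[
\begin{array}{l}
  \kw{require}\ \sig=\fal;\\
  \kw{if}\ x=\last\ \kw{then}\ (x:=\old;\ \sig:=\tru)\\
  \kw{else}\ \bigl(\kw{require}\ x\in\Gamma;\quad c;\\
  \qquad\ \ \kw{if}\ \sig=\fal\ \kw{then}\ \skp\\
  \qquad\ \ \kw{else}\ (\kw{require}\ \st\in Q_-;\ \st:=\delta(\st,x);\
      x:=\last;\ \sig:=\fal)\bigr).
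\end{array}
\]
Thus a cell is read only if the marked cell gives up its mark while $c$ is
running. New cells are created by the procedure
\[
\begin{array}{ll}
  \Phi=\lambda h\,c.\ \kw{new}\ x\ \kw{in}\
    &\kw{require}\ \st\in Q_+;\ x:=a_{\st};\ \st:=\delta(\st);\\
    &h\,D(x,c);\\
    &\kw{require}\ (\st=q_H\text{ and }x\notin\Gamma)
\end{array}
\]
of type $U=(\com\to\com)\to\com\to\com$. Finally, let
\[
\begin{array}{ll}
  M_\Aa=\lambda f.\ \kw{new}\ \st,\sig,x_0\ \kw{in}\
    &\st:=q_I;\ \sig:=\fal;\ x_0:=\last;\\
    &f\ \Phi\ D(x_0,\Omega);\\
    &\kw{require}\ \st=q_H.
\end{array}
\]
This term has the type $(U\to\com\to\com)\to\com$ of order $4$. Its only operand
of positive order is $\Phi$, which has no free $\lambda$-variable. Hence $M_\Aa$
is safe.

\begin{lemma}\label{lem:complete}
  If $\Aa$ accepts, then there is a closed safe term $F$ such that $M_\Aa\,F$
  terminates.
\end{lemma}
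\begin{proof}
  Let the accepting run have $n$ write steps. For $0\leq i\leq n$, let $r_i$ be
  the number of read steps that are preceded by exactly $i$ write steps. Let
  $d^{\,r}$ be the sequential composition of $r$ copies of $d$, which is $\skp$
  for $r=0$. Put
  \[
    P_n=d^{\,r_n},\qquad
    P_i=d^{\,r_i};\ \varphi\,(\lambda d.P_{i+1})\,d\quad(0\leq i<n),\qquad
    F=\lambda\varphi\,d.P_0.
  \]
  The operands of positive order are the terms $\lambda d.P_{i+1}$. They have
  order $1$, and their only free variable is $\varphi$, which has order $2$. So
  $F$ is safe.

  Let $x_i$ be the cell allocated by the $i$-th call of $\Phi$. Then $P_i$ is
  executed with $D_i$ in place of $d$, where $D_0=D(x_0,\Omega)$ and
  $D_i=D(x_i,D_{i-1})$. We check that the following holds after $i$ write steps
  and $j$ read steps of the run:
  \begin{itemize}
  \item $\st$ is the current state of $\Aa$, and $\sig=\fal$;
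  \item $x_0,\dots,x_{j-1}$ hold $\old$, and $x_j$ holds $\last$;
  \item $x_{j+1},\dots,x_i$ hold the letters of the queue, in this order.
  \end{itemize}
  This is true initially, and a call of $\Phi$ performs a write step. If the next
  step is a read step, then $j<i$ and $D_i$ is executed. It descends through
  $D_{i-1},\dots,D_j$. The command $D_j$ sets $x_j$ to $\old$ and $\sig$ to
  $\tru$. On the way back, $D_{j+1}$ performs the read step and resets $\sig$,
  and the remaining commands do nothing.

  At the end of the run we have $\st=q_H$ and $i=j=n$. So the closing
  requirements of all calls of $\Phi$, and that of $M_\Aa$, are met.\qed
\end{proof}

Consequently the safe context $\Box\,F$ separates $M_\Aa$ from
$\lambda f.\Omega$ if $\Aa$ accepts. This is the first part of
Theorem~\ref{thm:algol}. The second part is proved in
Appendix~\ref{app:soundness}.

\newpage
\appendix

\section{Comparison with Other Definitions}
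\label{app:definitions}

\begin{enumerate}
\item Blum and Ong \cite{BlumOng} impose the condition of
  Definition~\ref{def:safe} not only on operands, but also on the whole term and
  on abstractions that are applied to an operand. Every term that is safe in
  their sense is thus safe in ours. Conversely, a closed $\beta$-normal term
  that is safe in our sense is safe in theirs.

  The terms in Theorems~\ref{thm:conservative} and~\ref{thm:algol} are closed and
  $\beta$-normal, and so is the context of Lemma~\ref{lem:complete}. The terms
  used for the lower bound in \cite{Nguyen} are safe in their sense. In PCF, two
  safe terms that are separated by a safe context are separated by a context
  $\Box\,P_1\dots P_m$ with closed safe canonical $P_i$, by
  Lemmas~\ref{lem:context} and~\ref{lem:canonical}. Hence all our results hold
  for their notion of safety as well.

\item Our contexts may contain several holes. Restricting them to one hole does
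  not change $\approx$ or $\eqs$ on closed safe terms, because $M$ can be
  replaced by $N$ in one hole at a time.

\item The PCF example of Section~\ref{sec:tests} remains valid if contexts may
  also use natural numbers, with numerals, successor, predecessor, zero test and
  conditionals. The proof of Lemma~\ref{lem:context} treats the new constants
  like $\cond$. If a safe term passed the six tests, then by continuity so would
  a term obtained from it by replacing each $\Y$ with a finite iteration. Its
  canonical form is generated by the grammar of Section~\ref{sec:tests},
  extended by numerals, by strict unary functions and by conditionals of
  numerical type. These cases preserve the properties in
  Lemmas~\ref{lem:secret} and~\ref{lem:constant}.
\end{enumerate}

\section{Safe Terms---Proofs}
\label{app:safe}

The first lemma applies to both languages, and also to open terms.

\begin{lemma}\label{lem:preserve}
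  Safety is preserved by $\beta$-reduction, by the step from $\Y\,P$ to
  $P\,(\Y\,P)$, and by replacing a constant with a closed safe term.
\end{lemma}
\begin{proof}
  Let $(\lambda x.P)\,Q$ be a redex in a safe term. Since $Q$ is an operand, its
  free $\lambda$-variables have order at least $\ord(Q)=\ord(x)$. Consider an
  operand of the reduced term. If it contains the contractum or is disjoint from
  it, then it comes from an operand of the original term and has gained no free
  variable. If it lies properly inside a copy of $Q$, then it is an operand of
  $Q$. Otherwise it is $R[Q/x]$ for an operand $R$ of $P$. It gains free
  variables only if $x$ is free in $R$. In that case $\ord(x)\geq\ord(R)$, so the
  new free $\lambda$-variables have order at least $\ord(R)$.

  Unfolding $\Y$ creates the operand $\Y\,P$. It has the same free variables as
  the former operand $P$, and its order is smaller. Replacing a constant with a
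  closed term adds no free variable to any operand.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:canonical}]
  Let $A=A_1\to\dots\to A_m\to\Bo$. Since $D_A$ is finite, $\Y_A$ has the same
  denotation as
  \[
    \lambda f.\,f(f(\dots f(\lambda x_1\dots x_m.\Omega)\dots))
  \]
  with $\lvert D_A\rvert$ occurrences of $f$. This term is closed, and it is safe
  because $\ord(f)>\ord(A)$. We replace every $\Y$ in this way and reduce the
  result to its $\beta$-normal form. Both steps preserve the denotation, and by
  Lemma~\ref{lem:preserve} they preserve safety.

  Finally we pass to the $\eta$-long form, which is canonical. Each old operand
  keeps its type and its free variables. Each new operand is the $\eta$-long form
  of a variable, so its only free variable has the same type as the operand
  itself. Hence safety is preserved again.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:context}]
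  The condition is necessary, because $\Box\,P_1\dots P_m$ is a safe context and
  the model is adequate. Assume now that the condition holds. We prove by
  induction on $t$ that, for every safe context $C$, if $C[M]$ reduces to a value
  $v$ in $t$ steps, then $C[N]\Downarrow v$. By symmetry this gives $M\eqs N$.

  Write $C=h\,C_1\dots C_l$, where $h$ is not an application. The terms $C_i$ are
  closed and safe. We first treat the cases with $h\neq\Box$.
  \begin{itemize}
  \item If $h$ is $\tru$ or $\fal$, the claim is trivial. The case $h=\Omega$
    does not occur.
  \item If $h$ is an abstraction or $\Y$, then $C\longrightarrow C'$ for a
    context $C'$, which is safe by Lemma~\ref{lem:preserve}. We have
    $C[M]\longrightarrow C'[M]$ and $C[N]\longrightarrow C'[N]$, and the
    induction hypothesis applies to $C'$.
  \item If $h=\cond$, then $C_1[M]$ reduces to a Boolean in fewer than $t$ steps,
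    and the selected branch reduces to $v$ in fewer than $t$ steps. We apply the
    induction hypothesis to $C_1$ and to this branch.
  \end{itemize}
  Now let $h=\Box$, so that $l=m$. The context $C'=M\,C_1\dots C_m$ is safe, its
  head is not $\Box$, and $C'[M]=C[M]$. By the cases just treated,
  \[
    C'[N]=M\,C_1[N]\dots C_m[N]\Downarrow v.
  \]
  The terms $C_i[N]$ are closed and safe. By our assumption and adequacy,
  $C[N]=N\,C_1[N]\dots C_m[N]\Downarrow v$.

  The statement about $\approx$ is Milner's context lemma. It follows by deleting
  the word ``safe'' from this proof.\qed
\end{proof}

\section{Evaluation in Idealized Algol}
\label{app:evaluation}

We evaluate terms of ground type that have no free $\lambda$-variables. A
\emph{store} assigns Booleans to finitely many block variables, including those
free in the term. The \emph{values} are $\tru$, $\fal$, $\skp$, the block
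variables, and the terms $\mathsf{mkvar}\,P\,Q$ with $P:\Bo\to\com$ and $Q:\Bo$.
An evaluation is a finite derivation by the following rules, in which the store
is passed from each step to the next.
\begin{itemize}
\item A value evaluates to itself. There is no rule for $\Omega$.
\item To evaluate $(\lambda x.P)\,Q\,R_1\dots R_l$, evaluate
  $P[Q/x]\,R_1\dots R_l$. To evaluate $\Y\,P\,R_1\dots R_l$, evaluate
  $P\,(\Y\,P)\,R_1\dots R_l$.
\item To evaluate $\cond\ P\,Q\,R$, evaluate $P$ and then the selected branch.
  To evaluate $P;Q$, evaluate $P$ and then $Q$.
\item To evaluate $P:=Q$, evaluate $Q$ to some $b$ and then evaluate $P$. If the
  result is a block variable, set it to $b$ and return $\skp$. If it is
  $\mathsf{mkvar}\,R\,R'$, evaluate $R\,b$.
\item To dereference $P$, evaluate $P$. If the result is a block variable, return
  its content. If it is $\mathsf{mkvar}\,R\,R'$, evaluate $R'$.
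\item To evaluate $\kw{new}\ x\ \kw{in}\ P$, rename $x$ to a name not used
  before, \emph{allocate} it with content $\fal$, evaluate $P$, and then
  \emph{deallocate} it.
\end{itemize}

\begin{lemma}\label{lem:evaluation}
  Consider an evaluation of a term $P$.
  \begin{enumerate}
  \item If $P$ is safe, then all terms and values in the evaluation are safe.
  \item Every block variable that is read or written is free in $P$, or is
    allocated and deallocated within this evaluation.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both parts follow by induction on the derivation. The first part uses
  Lemma~\ref{lem:preserve}. For the second part we show simultaneously that the
  free block variables of the resulting value are free in $P$. The rule for
  $\kw{new}$ respects this because blocks do not have type $\var$. It is also the
  only rule that passes to a term with an additional free block variable.\qed
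\end{proof}

The next lemma takes the place of the context lemma for IA.

\begin{lemma}\label{lem:dead}
  Let $M=\lambda f.P$ be a closed term with $P:\com$.
  \begin{enumerate}
  \item Suppose that $M\,F$ has no evaluation, for any store and any term $F$
    without free $\lambda$-variables. Then $M\approx\lambda f.\Omega$.
  \item Suppose that $M$ is safe and that this holds for all safe $F$. Then
    $M\eqs\lambda f.\Omega$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Regard $\Box$ as a constant without a rule, and let $N$ be $M$ or
  $\lambda f.\Omega$. We claim that a context $C$ terminates if and only if
  $C[N]$ terminates. This proves that $C$ does not separate the two terms.

  An evaluation of $C$ becomes an evaluation of $C[N]$ if we replace $\Box$ by $N$
  throughout. Conversely, we show by induction that every evaluation of a term
  $R[N]$ arises in this way from an evaluation of $R$. If the head of $R$ is not
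  $\Box$, then the last rule for $R[N]$ applies to $R$ as well. Otherwise
  $R=\Box\,F$, and $R[N]=N\,F[N]$ has no evaluation by assumption. In the second
  part $C$ is safe, so $F[N]$ is safe by Lemma~\ref{lem:evaluation}.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:algol}}
\label{app:soundness}

By Lemmas~\ref{lem:complete} and~\ref{lem:dead}, it remains to prove the
following statement. Here $F$ need not be safe, and it may have free block
variables.

\begin{proposition}\label{prop:sound}
  If $M_\Aa\,F$ has an evaluation from some store, then $\Aa$ accepts.
\end{proposition}

Fix such an evaluation. It begins by allocating $\st$, $\sig$ and $x_0$, which do
not occur in $F$. From now on, $\Phi$ and $D$ refer to the terms that contain
these particular variables. Other copies of $M_\Aa$ that may occur in $F$ use
different variables and need no special treatment. Let $x_1,\dots,x_n$ be the
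cells allocated by calls of $\Phi$, in the order of allocation. For $i\geq1$, let
$C_i$ be the second operand of the call that allocates $x_i$, and put
$C_0=\Omega$. The variables $\st$, $\sig$ and $x_0,\dots,x_n$ are called
\emph{private}.

\begin{lemma}\label{lem:private}
  Private variables are accessed only by the code displayed in
  Section~\ref{sec:cells}. The code of $D$ is executed only in instances
  $D(x_i,C_i)$. If $x_j$ is free in $C_i$, then $j<i$.
\end{lemma}
\begin{proof}
  Call a term \emph{guarded} if private variables occur in it only inside copies
  of $\Phi$ and of the terms $D(x_i,C_i)$. These copies have no free
  $\lambda$-variables, so substitutions do not change them. The term
  $F\,\Phi\,D(x_0,C_0)$ is guarded.

  We show by induction on the derivation that the evaluation of a guarded term
  involves only displayed code and further guarded terms, and that it returns a
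  guarded value. If the term is a call $\Phi\,H\,C_i$, then $H$ and $C_i$ are
  guarded. Apart from displayed code, only the guarded term $H\,D(x_i,C_i)$ is
  evaluated. If the term is $D(x_i,C_i)$, then apart from displayed code only
  $C_i$ is evaluated. In all other cases the rule merely moves, duplicates or
  discards the copies. A guarded value is never a private variable, so
  assignments and dereferencings outside the displayed code do not access private
  variables.

  Finally, the free block variables of $C_i$ are already in the store when the
  call that allocates $x_i$ begins.\qed
\end{proof}

Apart from the initialisation, there are three kinds of events that change
private variables:
\begin{itemize}
\item the \emph{write} of $x_i$, which executes
  $x_i:=a_{\st};\ \st:=\delta(\st)$;
\item a \emph{release} of $x_i$, which executes $x_i:=\old;\ \sig:=\tru$;
\item a \emph{read} of $x_i$, which executes
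  $\st:=\delta(\st,x_i);\ x_i:=\last;\ \sig:=\fal$.
\end{itemize}
By Lemmas~\ref{lem:evaluation} and~\ref{lem:private}, evaluating $C_i$ does not
change $x_i$. Hence a read of $x_i$ finds in it the letter stored by its write,
and every cell is read at most once. Let $x_{j_1},x_{j_2},\dots$ be the cells
that are read, in this order, and put $j_0=0$.

\begin{lemma}\label{lem:order}
  For every $t\geq1$ such that there is a $t$-th read, we have $j_{t-1}<j_t$.
\end{lemma}
\begin{proof}
  A release requires $\sig=\fal$ and sets $\sig$ to $\tru$, and a read does the
  opposite. So releases and reads alternate, starting with a release. Initially
  only $x_0$ holds $\last$. A release removes this mark, and the following read
  puts it on the cell that is read. By induction, the $t$-th release is a release
  of $x_{j_{t-1}}$.

  Consider the execution of $D(x_{j_t},C_{j_t})$ that performs the $t$-th read. It
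  finds $\sig=\fal$ before it evaluates $C_{j_t}$, and it finds $\sig=\tru$
  afterwards. Hence the $t$-th release happens during this evaluation of
  $C_{j_t}$. By Lemma~\ref{lem:evaluation} there are two possibilities.

  The first is that $x_{j_{t-1}}$ is allocated and deallocated within this
  evaluation. Then the closing requirement of the corresponding call of $\Phi$
  has verified that $\st=q_H$. Writes and reads are impossible in this state, and
  no other event changes $\st$. So the $t$-th read could not happen.

  Thus the second possibility holds: $x_{j_{t-1}}$ is free in $C_{j_t}$.
  Lemma~\ref{lem:private} gives $j_{t-1}<j_t$.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:sound}]
  Each of the cells $x_1,\dots,x_n$ receives a letter when it is allocated, and it
  must not hold a letter when it is deallocated. So each of them is read. By
  Lemma~\ref{lem:order}, there are exactly $n$ reads and $j_t=t$ for all $t$.

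  Thus the $t$-th read comes after the $t$-th write and obtains the letter stored
  by it. Every write and every read changes $\st$ according to the corresponding
  transition of $\Aa$. Therefore these events form a run of $\Aa$ from $q_I$ and
  the empty queue. The run ends with the empty queue, and by the last requirement
  of $M_\Aa$ it ends in $q_H$.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:conservative} for Idealized Algol}
\label{app:kierstead}

Let $s$ be a variable ranging over $\{0,1,2,3\}$, and put
\begin{align*}
  J&=(\kw{require}\ s=2;\ s:=3),\\
  \Psi&=\lambda g.\ \kw{if}\ s=0\ \kw{then}\ (s:=1;\ g\,J)\\
  &\qquad\quad\kw{else}\ (\kw{require}\ s=1;\ s:=2;\ g\,\skp;\
     \kw{require}\ s=3),\\
  M&=\lambda f.\ \kw{new}\ s\ \kw{in}\ s:=0;\ f\,\Psi;\ \kw{require}\ s=3.
\end{align*}
The term $M$ is closed and safe. Its type
$(((\com\to\com)\to\com)\to\com)\to\com$ has order $4$. Applied to Kierstead's
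term $\lambda\varphi.\varphi(\lambda d.\varphi(\lambda d'.d))$, it terminates:
the outer call of $\Psi$ sets $s$ to $1$, the inner call sets it to $2$, and then
$J$ sets it to $3$. Hence $M\not\approx\lambda f.\Omega$.

To prove $M\eqs\lambda f.\Omega$ we use the second part of Lemma~\ref{lem:dead}.
Suppose that $M\,F$ has an evaluation for some safe $F$. As in
Lemma~\ref{lem:private}, the variable $s$ is accessed only by the displayed code.
After the initialisation, every assignment increases $s$ by one. Since $s$
reaches $3$, some call $\Psi\,G$ takes the second branch. During the ensuing
evaluation of $G\,\skp$, the value of $s$ changes from $2$ to $3$, so a copy of
$J$ is executed.

Now regard $\Psi$ as a constant. Regard the copies of $J$ that are produced by
its first branch as occurrences of a free $\lambda$-variable $e:\com$. In this
view the term $F\,\Psi$ is safe. Apart from displayed code, a call $\Psi\,G'$
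evaluates only $G'\,e$ or $G'\,\skp$, and these terms are safe if $\Psi\,G'$ is.
The other rules preserve safety by Lemma~\ref{lem:preserve}, which holds for open
terms. Hence the term $\Psi\,G$ is safe. Its operand $G$ has order $1$, so $e$
does not occur in $G$.

A new occurrence of $e$ is produced only when $s=0$, and $s\geq2$ holds throughout
the evaluation of $G\,\skp$. So $e$ is never reached during this evaluation. This
contradicts the fact that a copy of $J$ is executed there, and it completes the
proof.\qed

\end{document}
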